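# The centres of the Sklyanin–Painlevé and Etingof–Ginzburg algebras without genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the centre of the algebras $yz-qzy=P(x)$, $zx-qxz=Q(y)$, $xy-qyx=R(z)$ of finite or nondegenerate affine type, for every $q\ne0$ and all lower-order coefficients. Either the centre is a polynomial ring in one variable, or the algebra is finite over its centre and every central element of the associated graded algebra lifts. We give explicit equations separating the two cases. The main tool is an obstruction theory for deforming a three-dimensional Calabi–Yau algebra that satisfies a polynomial identity (PI). We also classify the flat members of the twelve-parameter Sklyanin–Painlevé family.

## 1. Results

We work over $\mathbb C$. For $q\neq0$ and polynomials
$$P=\sum_{k\ge1}a_kx^{k-1},\qquad Q=\sum_{k\ge1}b_ky^{k-1},\qquad R=\sum_{k\ge1}c_kz^{k-1},$$
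let $A$ be the algebra with generators $x,y,z$ and relations
$$yz-qzy=P(x),\qquad zx-qxz=Q(y),\qquad xy-qyx=R(z).\tag{1}$$
It is the Jacobi algebra $J(\Phi)$ of the potential $\Phi=xyz-q\,xzy-\sum_k(a_kx^k+b_ky^k+c_kz^k)/k$.

The *type* of $A$ is $(p_1,p_2,p_3)=(1+\deg P,1+\deg Q,1+\deg R)$, where $\deg0=0$. Give $x,y,z$ positive integer weights $w_i$ proportional to $1/p_i$, and put $d=w_1+w_2+w_3$. Then $\Phi$ has degree $d$ exactly when $\sum1/p_i\ge1$. Otherwise no weights make $xyz$ a leading term, and we do not treat that case. Let $S=J(\Phi_d)$, where $\Phi_d$ is the part of degree $d$.

- *Finite type:* $\sum1/p_i>1$. Then $S$ is the skew polynomial ring $S_q$ given by $P=Q=R=0$. If $q$ has order $n$, then $S_q$ has PI degree $n$ and centre $\mathbb C[x^n,y^n,z^n,xyz]$. Otherwise it is not PI.
- *Affine type:* $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, up to order. Then $S$ is a weighted Sklyanin algebra.

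Call $S$ *regular* if it is a noetherian domain with Hilbert series $\prod(1-\tau^{w_i})^{-1}$. This always holds in finite type. In type $(3,3,3)$ it fails exactly when $q^3=a_3b_3c_3=-1$, and in type $(4,4,2)$ exactly when $(q+q^{-1})^2=q^{-2}a_4b_4c_2^2=1$ [ATV1, ATV2]. The regular algebras with weights $(1,2,3)$ are classified in [Ste].

### Previous results

Chekhov, Mazzocco and Rubtsov [CMR, Theorem 1.5] treat $P,Q,R$ of degree at most one, with $q$ not a root of unity. They show that $A$ is a Calabi–Yau PBW deformation whose centre is generated by one cubic element. Their Theorem 1.7 states sufficient conditions for flatness of the generalised Sklyanin–Painlevé algebra (2) below.

The PBW and Calabi–Yau properties follow in general from [BT, EG]. Etingof and Ginzburg [EG] prove that the centre is $\mathbb C[\Omega]$ for *generic* parameters of affine type. At special parameters, the closest results we know concern:

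- graded Sklyanin algebras [ATV2, ST];
- the universal Askey–Wilson algebra at roots of unity [Hu];
- sufficient conditions for the PI property in a subfamily with $R=0$ [GY, GG];
- two-dimensional algebras, namely generalised DAHAs at roots of unity [EOR] and filtered deformations of elliptic algebras. For the latter, Rains [Ra] proves that the centre always lifts when the translation is torsion.

### New results

Put $\nu=qb_2c_2/(q^2-1)^2$ if $q^2\neq1$, and $\nu=0$ otherwise. For $k\ge1$ let
$$\hat a_k=\text{the coefficient of }s^k\text{ in }(s-\nu/s)\,P(s+\nu/s).$$
Define $\hat b_k$ and $\hat c_k$ by permuting $(a,b,c)$ cyclically, also in $\nu$.

**Theorem A.** *Let $A$ be of finite type, or of affine type with $S$ regular. Then $A$ is a noetherian 3-Calabi–Yau domain with $\operatorname{gr}A=S$, and exactly one of the following holds.*

*(a) $Z(A)=\mathbb C[\Omega]$ is a polynomial ring in one variable.*

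*(b) $A$ is finite over its centre, $\operatorname{gr}Z(A)=Z(S)$, and $A$ and $S$ have the same PI degree.*

*In finite type, (b) holds if and only if $q$ is a root of unity and $\hat a_k=\hat b_k=\hat c_k=0$ for all $k\geq1$ with $q^k=1$.*

*In affine type, (b) holds if and only if $S$ is PI and, in the four cases below, the stated condition holds.*

| Type | Order of $q$ | Condition |
|---|---|---|
| $(3,3,3)$ | 2 | $a_2=b_2=c_2=0$ |
| $(4,4,2)$ | 3 | $a_3=b_3=0$ |
| $(6,3,2)$ | 4 | $qa_4=a_6b_2c_2$ |
| $(6,3,2)$ | 5 | $a_5=0$ |

The dichotomy and the criteria are the new part. Whether $S$ is PI depends only on the leading coefficients. In types $(3,3,3)$ and $(4,4,2)$ it means that the automorphism of the point scheme has finite order [ATV2, Theorem 7.1].

The proof rests on a theorem about arbitrary potentials.

**Theorem B.** *Let $\Phi=\Phi_d+\dots+\Phi_1$ be any potential in three variables with positive integer weights of sum $d$, where $\Phi_j$ has degree $j$. Suppose $S=J(\Phi_d)$ is regular and PI, with reduced trace $\operatorname{tr}$. There are obstructions*
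$$\phi_k\in Z(S)_{d-k}\quad(1\le k<d),\qquad \phi_1=\operatorname{tr}\Phi_{d-1},$$
*each defined when the preceding ones vanish, such that $A=J(\Phi)$ is PI if and only if they all vanish. In that case (b) holds, and the reduced trace of $A$ preserves the filtration and induces that of $S$.*

In particular, if $S$ has no central elements of degree strictly between $0$ and $d$, then every such deformation is finite over its centre.

The generalised Sklyanin–Painlevé algebra has relations
$$yz-q_1zy=P(x),\qquad zx-q_2xz=Q(y),\qquad xy-q_3yx=R(z),\tag{2}$$
with $P,Q,R$ of degree at most two. We allow all $q_i\in\mathbb C$ and put $\theta=a_3b_3c_3$. Call (2) *flat* if its quadratic part has Hilbert series $(1-\tau)^{-3}$ and equals its associated graded algebra.

**Theorem C.** *The algebra (2) is flat if and only if one of the following holds.*

*(i) $(q_2-q_3)P=(q_3-q_1)Q=(q_1-q_2)R=0$, excluding the case $q_1=q_2=q_3$ with $q_1^3=\theta\in\{0,-1\}$.*

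*(ii) $q_1^9=-1\ne q_1^3$, $\{q_2,q_3\}=\{q_1^7,q_1^{13}\}$, $\theta=-q_1^6$, and $P,Q,R$ have no terms of degree less than two.*

The homogeneous case, including Koszulity, is due to Iyudu and Shkarin [IS], and our extension is elementary. It also corrects [CMR, Theorem 1.7], whose cases (2) and (3) need conditions on the lower-order terms. For example, $yz-2zy=1$, $zx=3xz$, $xy=4yx$ force $x=0$.

## 2. Preliminaries

In §§2–3, $\Phi=\Phi_d+\dots+\Phi_1$ is an arbitrary potential in $x_1,x_2,x_3$ with $S$ regular. We write $\partial_i$ for the cyclic derivatives and put $\Phi_\hbar=\sum_k\hbar^k\Phi_{d-k}$.

**Lemma 1** ([BT, EG]). *$S$ and $A$ are 3-Calabi–Yau, and $\operatorname{gr}A=S$.*

*Proof.* The generators, the relations and the syzygy $\sum[x_i,\partial_i\Phi_d]=0$ give a complex $0\to S\to S^3\to S^3\to S\to\mathbb C\to0$. It is always exact at the last three terms. It is exact at the first because $S$ is a domain, and at the remaining one by the Hilbert series. Hence $S$ is Calabi–Yau and its Ginzburg dg algebra has homology only in degree zero [Gi, §5.3].

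That dg algebra is the associated graded of the Ginzburg dg algebra of $\Phi$, so $\operatorname{gr}A=S$. The self-dual bimodule complex of $A$ now has exact associated graded complex, so it is exact. ∎

Thus the Rees algebra $\tilde A\subset A[\hbar]$ is defined over $\mathbb C[\hbar]$ by the relations $\partial_i\Phi_\hbar$. It is a connected graded noetherian domain of global dimension four. Since $A$ and $S$ are quotients of $\tilde A$, the algebra $A$ is PI if and only if $\tilde A$ is, and then $S$ is PI.

**Lemma 2.** *$Z(S)$ is integrally closed.*

*Proof.* A connected graded noetherian algebra that is Auslander regular and Cohen–Macaulay is a maximal order [Sta], so its centre is integrally closed. It suffices to check these two conditions on finitely generated graded modules $M$ [Le]. We recall the argument of [ATV2, §4] to show that it allows arbitrary weights.

Put $E^i=\operatorname{Ext}^i_S(-,S)$. The GK dimension $\dim M$ is the order of the pole of the Hilbert series $h_M$ at $1$. A free resolution gives
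$$\sum_i(-1)^ih_{E^iM}(\tau)=-\tau^{-d}h_M(\tau^{-1}).\tag{3}$$
The modules $E^iM$ are torsion for $i>0$, and $E^3M$ is dual to the largest finite-dimensional submodule of $M$. After factoring out that submodule, the double Ext spectral sequence gives $E^1E^2M=0$. Applying (3) to $E^2M$ and comparing signs of leading poles gives $\dim E^2M\le1$. So $\dim E^iM\le3-i$ for all $i$.

Suppose $\dim M\le1$, and put $M'=E^1M$. By (3), $\dim M'\le1$. Also $M'$ embeds in a module of projective dimension at most one, so $E^3M'=0$ and $E^2M'$ is finite-dimensional. The sign in (3) excludes $\dim M'=1$, and therefore $M'=0$. It follows that every $M\neq0$ has grade at least $3-\dim M$, with equality by (3). Both conditions follow. ∎

**Lemma 3.** *If $A$ is not PI, any two central elements are algebraically dependent. If in addition $\Omega\in Z(A)$ is nonscalar and its leading form is not a proper power in $Z(S)$, then $Z(A)=\mathbb C[\Omega]$.*

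*Proof.* The centre of a finitely generated non-PI Ore domain has GK dimension at most that of the domain minus two [SmZ]. This proves the first claim.

Let $c\in Z(A)$ be nonscalar. The leading forms $\bar c,\bar\Omega$ are homogeneous and algebraically dependent. After rescaling $c$ we get $\bar c^{\,i}=\bar\Omega^j$ with $i,j$ coprime. Then $\bar\Omega$ is an $i$-th power in the fraction field of $Z(S)$, hence in $Z(S)$ by Lemma 2. So $i=1$. Subtract $\Omega^j$ from $c$ and use induction on the degree. ∎

## 3. Proof of Theorem B

Representations of a Jacobi algebra are the critical points of the trace of its potential [Gi]. We apply a Lyapunov–Schmidt reduction to this function.

A connected graded noetherian PI algebra of finite global dimension is finite over its centre, which is a finitely generated normal domain [StZ]. In particular its reduced trace takes values in its centre. Put $Z=Z(S)$, $K=\operatorname{Frac}Z$ and $D=S\otimes_ZK$, and let $\dim_KD=N^2$. Recall that $D=K\oplus[D,D]$, that derivations of $D$ commute with $\operatorname{tr}$, and that derivations of $K$ extend to $D$.

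**Step 1. The trace form is perfect** (compare [Br]). Choose a graded polynomial subring $C\subset Z$ over which $S$ is finite. As $S$ has depth three, it is free over $C$, and $\operatorname{Hom}_C(S,C)[3]$ is its rigid dualizing complex. Since $S$ is Calabi–Yau, $\operatorname{Hom}_C(S,C)\cong S$ as bimodules [VdB].

So there is a $C$-linear map $\ell:S\to C$ that kills commutators and for which $s\mapsto\ell(s\,\cdot)$ is bijective. Since $\ell=N^{-1}\ell\circ\operatorname{tr}$, this bijection factors as
$$S\xrightarrow{\ s\mapsto\operatorname{tr}(s\,\cdot)\ }\operatorname{Hom}_Z(S,Z)\longrightarrow\operatorname{Hom}_C(S,C).$$
The second map is injective, because $\ell$ vanishes on no nonzero ideal of $Z$. Hence the first is bijective.

Call a nonzero homogeneous $f\in Z$ *good* if $Z_f$ is smooth. By normality, $\bigcap_{f\text{ good}}Z_f=Z$. For good $f$, the Cohen–Macaulay $Z_f$-module $S_f$ is projective. Its trace form is perfect, so its fibres are semisimple and it is Azumaya.

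**Step 2. The Hessian.** Let $\Lambda$ be $D$, or $S_f$ with $f$ good. Write $\mathbf x=(x_1,x_2,x_3)$, and define $H:\Lambda^3\to\Lambda^3$ by
$$\partial_i\Phi_d(\mathbf x+\epsilon\xi)\equiv\epsilon(H\xi)_i\pmod{\epsilon^2}.$$
This map is linear over the centre. Being the Hessian of $\operatorname{tr}\Phi_d$, it is symmetric for the perfect pairing $\langle\xi,\eta\rangle=\sum\operatorname{tr}(\xi_i\eta_i)$. Its kernel is $\{\delta\mathbf x:\delta\in\operatorname{Der}\Lambda\}$. We claim that
$$\operatorname{im}H=(\ker H)^\perp.\tag{4}$$

Over $D$ this is linear algebra, and the kernel has dimension $(N^2-1)+3$. At a closed point of $\operatorname{Spec}Z_f$, the kernel of the specialised map consists of the derivations $S\to M_N(\mathbb C)$. Such a derivation restricts on $Z$ to a tangent vector, and it is inner if that vector is zero. So this kernel has dimension at most $N^2+2$. By semicontinuity $H$ has constant rank, which proves (4).

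**Step 3. The obstruction.** A *$k$-solution* over $\Lambda$ is a triple $X\in\Lambda[[\hbar]]^3$ with $X\equiv\mathbf x\pmod\hbar$ and $\partial_i\Phi_\hbar(X)\equiv0\pmod{\hbar^k}$. Thus $\mathbf x$ is a 1-solution. For a $k$-solution write
$$\partial_i\Phi_\hbar(X)\equiv\hbar^kE_i\pmod{\hbar^{k+1}},\qquad W(X)=\operatorname{tr}\Phi_\hbar(X).$$
For $\delta\in\operatorname{Der}D$, the chain rule gives
$$\delta W(X)=\sum_i\operatorname{tr}\big(\partial_i\Phi_\hbar(X)\,\delta X_i\big)\equiv\hbar^k\langle E,\delta\mathbf x\rangle\pmod{\hbar^{k+1}}.\tag{5}$$
So the coefficients of $W(X)$ below $\hbar^k$ lie in $\mathbb C$. Let $\phi_k$ be the coefficient of $\hbar^k$.

If $X$ is a $(k+1)$-solution, then $\phi_k\in\mathbb C$. Conversely, if $\phi_k\in\mathbb C$, then $E\perp\ker H$ by (5). So $E=H\xi$ by (4), and $X-\hbar^k\xi$ is a $(k+1)$-solution over $\Lambda$.

*The element $\phi_k\in K$ does not depend on $X$.* Let $X,X'$ be $k$-solutions over $D$ that agree modulo $\hbar^j$, where $1\le j<k$. The coefficient of $\hbar^j$ in $X'-X$ lies in $\ker H$, so it equals some $\delta\mathbf x$. Then $\exp(\hbar^j\delta)X$ is a $k$-solution with the same $\phi_k$ as $X$, and it agrees with $X'$ modulo $\hbar^{j+1}$. We may therefore assume $X\equiv X'\pmod{\hbar^k}$. Then $W(X)\equiv W(X')\pmod{\hbar^{k+1}}$, because $\partial_i\Phi_d(\mathbf x)=0$.

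Now give $\hbar$ degree one. Suppose that over every good $S_f$ there is a $k$-solution with $X_i$ homogeneous of degree $w_i$. Then $\phi_k\in\bigcap Z_f=Z$, and it is homogeneous of degree $d-k$. If it is constant, we obtain homogeneous $(k+1)$-solutions, since $H$ is graded. For $k<d$, being constant means being zero. For $k\ge d$ it is automatic.

This defines the obstructions, and $\phi_1=\operatorname{tr}\Phi_{d-1}$. If $\mathbf x+\hbar\xi$ is a 2-solution, then $H\xi=-\partial\Phi_{d-1}$, so
$$\phi_2=\operatorname{tr}\Phi_{d-2}+\tfrac12\langle\partial\Phi_{d-1},\xi\rangle.\tag{6}$$

**Step 4. Sufficiency.** If all obstructions vanish, we obtain a solution to all orders. This is a homomorphism $\tilde A\to D[[\hbar]]$ that reduces to $S\subset D$ modulo $\hbar$. It is injective, since $\bigcap_j\hbar^j\tilde A=0$. Hence $\tilde A$ is PI.

By Nakayama's lemma the image spans $D((\hbar))$ over $K((\hbar))$. So $D((\hbar))$ is a central scalar extension of the quotient division ring of $\tilde A$. Therefore $\tilde A$ has PI degree $N$, and its reduced trace $\tilde A\to Z(\tilde A)$ reduces to that of $S$.

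Since $\tilde A[\hbar^{-1}]=A[\hbar^{\pm1}]$, the algebra $A$ has PI degree $N$, and its trace is filtered and induces that of $S$. If $c\in A$ has central leading form, then $N^{-1}\operatorname{tr}c$ is central with the same leading form. Thus $\operatorname{gr}Z(A)=Z$, and $A$ is finite over $Z(A)$.

**Step 5. Necessity.** If $A$ is PI, then $\tilde A$ is finite over its normal centre. Localise and complete that centre at the prime ideal generated by $\hbar$. The result is $K_0[[\hbar]]$ for a field $K_0\supset\mathbb C$.

The corresponding completion of $\tilde A$ is a flat deformation of the finite-dimensional separable $K_0$-algebra $D$. Separable algebras are rigid, so it is isomorphic to $D[[\hbar]]$ by a map that is the identity modulo $\hbar$. This gives a solution over $D$ to all orders. By Step 3, all obstructions vanish. ∎

## 4. Theorem A in type $(m,l,1)$

By Lemma 1 and Theorem B, it remains to decide when $A$ is PI, and to prove (a) when it is not. For this we may use any convenient weights.

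We may assume $p_1\ge p_2\ge p_3$. Indeed, cyclic permutations preserve the form of (1). A transposition inverts $q$ and multiplies the polynomials by $-q^{-1}$, which preserves the finite-type criterion.

In this section $R=c_1$ is constant. Then $\hat a_k=a_k$, $\hat b_k=b_k$ and $\hat c_k=c_k$. Take $w_1,w_2$ arbitrary and $w_3$ large, so that $S=S_q$. Put $h=[x,y]=(q-1)yx+c_1$ and $[k]_q=1+q+\dots+q^{k-1}$. The relations give $xh=qhx$ and $hy=qyh$, and hence
$$[x^k,y]=[k]_q\,hx^{k-1},\qquad [x,y^k]=[k]_{1/q}\,hy^{k-1},$$
$$[hz,x]=hQ(y),\qquad [hz,y]=-q^{-1}hP(x).$$
For generic $q$, the element
$$\Omega=hz+q^{-1}\sum_k\frac{a_k}{[k]_q}x^k+\sum_k\frac{b_k}{[k]_{1/q}}y^k$$
therefore commutes with $x$ and $y$. So it commutes with $hz$, and then with $z$, as $A$ is a domain. The structure constants of $A$ in the ordered monomial basis are Laurent polynomials in $q$. Hence at any value of $q$, the element $\Omega$ is central if it is defined, and its residue is central if it has a pole.

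**$q$ is not a root of unity.** Then $A$ is not PI. The leading form of $\Omega$ is a multiple of $xyz$, so Lemma 3 gives (a).

**$q$ has order $n\ge2$, and $a_k=b_k=0$ whenever $n\mid k$.** Then $\Omega$ is defined. The element $x^n$ commutes with $x,y,\Omega$, hence with $z$. The central elements $x^n$ and $\Omega$ have algebraically independent leading forms, so $A$ is PI by Lemma 3.

**$q$ has order $n\ge 2$, and some $a_k$ or $b_k$ with $n\mid k$ is nonzero.** Suppose $A$ is PI. Conjugation by $h$ shows that $\operatorname{tr}x^k=\operatorname{tr}y^k=0$ for $n\nmid k$. Taking traces in $xP(x)-yQ(y)=[x,yz]+q[y,xz]$ gives
$$\sum_{n\mid k}a_k\operatorname{tr}x^k=\sum_{n\mid k}b_k\operatorname{tr}y^k.$$
By Theorem B these traces have leading forms $nx^k$ and $ny^k$, a contradiction. So $A$ is not PI. The residue of $\Omega$ is $(q-1)\Omega'$, where
$$\Omega'=\sum_{n\mid k}\frac{a_kx^k+b_ky^k}{k}=F(x^n)+G(y^n).$$

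If $F$ and $G$ are both nonzero, choose $w_1,w_2$ so that their top terms have equal weight. The leading form of $\Omega'$ is then a squarefree binomial in $\mathbb C[x^n,y^n]$, and Lemma 3 applies.

Suppose instead that $G=0$. The commutator $[z,x^n]$ lies in the subalgebra generated by $x$ and $y$, in which $x^n$ is central. Thus $0=[z,\Omega']=F'(x^n)[z,x^n]$. So $x^n$ is central, and Lemma 3 applies to it. The case $F=0$ is symmetric.

**$q=1$.** If $A$ is PI, it has PI degree one, so it is commutative and $P=Q=R=0$. The converse is clear. Suppose $A$ is not PI. If $c_1\neq0$, then $\Omega$ has leading form $c_1z$ and Lemma 3 applies. If $c_1=0$, then $\Omega=\Omega'$ with $n=1$, and the two preceding paragraphs apply. ∎

## 5. Theorem A in type $(m,2,2)$

Whenever $R=c_2z+c_1$ with $c_2\neq0$, we can eliminate $z$. Put $\kappa=q+q^{-1}$, $\lambda=-c_2/q$ and $e=c_1(q^{-1}-1)$. The relations become
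$$\begin{aligned}\rho_1&:=y^2x-\kappa yxy+xy^2=\lambda P(x)-ey,\\ \rho_2&:=x^2y-\kappa xyx+yx^2=\lambda Q(y)-ex.\end{aligned}\tag{7}$$

Now let $Q=b_2y+b_1$ with $b_2\neq0$. Use weights $(1,w,w)$ with $w$ large, so that $S=S_q$. For $\zeta=xy-qyx$ and $\zeta'=xy-q^{-1}yx$, the following identities hold in the free algebra:
$$[\zeta\zeta',x]=-\rho_2\zeta'-q^{-1}\zeta\rho_2,\qquad [\zeta\zeta',y]=q\rho_1\zeta'+\zeta\rho_1.$$
Let $L$ and $M$ denote left and right multiplication by $x$. Set
$$\Omega_0=\zeta\zeta'+e(xy+yx)-\lambda q^{-1}b_2y^2-\lambda(1+q^{-1})b_1y,$$
$$G=(qL-M)P(L)+(L-qM)P(M).$$
Substituting (7) in the two identities gives
$$[\Omega_0,x]=0,\qquad[\Omega_0,y]=\lambda\,G\cdot y.$$

The polynomial $G$ is antisymmetric in $L,M$. By (7), the polynomial $\Gamma=L^2-\kappa LM+M^2-\lambda b_2$ annihilates $h=[x,y]\neq0$. So for $F\in\mathbb C[x]$, the element $\Omega=\Omega_0+\lambda F(x)$ is central provided that
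$$\Gamma\ \text{ divides }\ \frac{G+F(L)-F(M)}{L-M}.\tag{8}$$

**The case $q=\pm1$.** Here $\Phi_{d-1}=-(b_2y^2+c_2z^2)/2$ is nonzero and central in $S$. So $\phi_1\neq0$, and $A$ is not PI. This agrees with the criterion, since $\hat b_2\neq0$.

Put $\sigma=L+M$ and $\pi=LM$. The divided differences
$$\frac{L^{j+1}-M^{j+1}}{L-M}=\sum_i(-1)^i\binom{j-i}{i}\sigma^{j-2i}\pi^i$$
span $\mathbb C[\sigma,\pi]/(\Gamma)$. Indeed, they are triangular with nonzero diagonal in the basis $\{\sigma^j\}$ if $q=1$, and in the basis $\{\pi^i,\sigma\pi^i\}$ if $q=-1$. So (8) has a solution $F$. For large $w$ the leading form of $\Omega$ is $c_2(b_2y^2+c_2z^2)$, which is not a proper power in $Z(S)$. Lemma 3 gives (a).

**The case $q^2\neq1$.** Now $\Omega_0$ has leading form a multiple of $xyz$, and $\Gamma$ is irreducible. The annihilator of $h$ in $\mathbb C[L,M]$ contains no nonzero polynomial in $L$ alone, so it equals $(\Gamma)$. Hence (8) is also necessary for $\Omega$ to be central.

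Use the Askey–Wilson parametrisation of the conic $\Gamma=0$:
$$L=s+\nu/s,\qquad M=qs+\nu/(qs).$$
Define monic polynomials $T_k$, $k\geq1$, by $T_k(s+\nu/s)=s^k+(\nu/s)^k$. On the conic,
$$G=(q-q^{-1})\big(\nu s^{-1}P(L)-qsP(M)\big).$$
Both $G$ and $T_k(L)-T_k(M)$ change sign under $s\mapsto\nu/(qs)$, so they are determined by their positive powers of $s$. The positive part of $T_k(L)-T_k(M)$ is $(1-q^k)s^k$. When $q^k=1$, the coefficient of $s^k$ in $G$ is $-(q-q^{-1})\hat a_k$. Therefore
$$\text{(8) is solvable}\iff\hat a_k=0\text{ whenever }q^k=1.\tag{9}$$

If $q$ is not a root of unity, then $\Omega$ exists and Lemma 3 gives (a).

Let $q$ have order $n\ge3$. Then $T_n(L)=T_n(M)$ on the conic, so $T_n(x)$ is central. If (8) is solvable, then $T_n(x)$ and $\Omega$ are algebraically independent, and $A$ is PI. If $A$ is not PI, Lemma 3 gives $Z(A)=\mathbb C[T_n(x)]$.

It remains to show that (8) is solvable when $A$ is PI. By Theorem B there is a central $c$ with $\deg(c-\Omega_0)\le2w$. Write $c-\Omega_0=\lambda F(x)+c'$, where no power of $x$ occurs among the ordered monomials of $c'$. Then $c'$ commutes with $x$.

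Suppose $c'\neq0$. Its leading form commutes with $x$ in $S_q$, so it is a multiple of $yz$, because $n\geq3$. The other terms of $c'$ lie in the span $V$ of the monomials $x^i,x^iy,x^iz$, and $[x,V]\subset V$. But $[x,yz]=zR(z)-yQ(y)\notin V$, a contradiction.

So $c'=0$ and $F$ solves (8). Since $\hat b_k=\hat c_k=0$ for $k\geq3$, (9) is the stated criterion. ∎

## 6. Theorem A in the remaining types

The remaining cases, with the weights we use, are:

- **I:** type $(3,3,3)$, weights $(1,1,1)$;
- **II:** type $(4,4,2)$, weights $(1,1,2)$;
- **III:** types $(m,3,2)$ with $3\le m\le6$, weights $(1,2,3)$.

In case III with $m<6$, the algebra $S$ is itself of the form (1), with polynomials $(0,b_3y^2,c_2z)$. By Lemma 1 it is a noetherian domain with an ordered monomial basis, so it is regular. By §4 it is PI exactly when $q$ has finite order at least four.

**Lemma 4.** *In cases I–III let $0<j<d$. Then $Z(S)_j=0$, unless $j>d/2$ and $q$ has order $j$. In that case the $j$-th powers of the generators of weight one form a basis of $Z(S)_j$.*

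*Proof.* We repeatedly use that the centraliser of $x$ in a free algebra is $\mathbb C[x]$.

**Case I.** After rescaling, the relations are $r_1=yz-qzy-tx^2$ and its cyclic permutations $r_2,r_3$, with $t\neq0$. Every nonzero quadratic relation contains a square, so $Z(S)_1=0$.

Grade by $\mathbb Z/3$, giving $x,y,z$ degrees $0,1,2$. By cyclic symmetry it suffices to consider a central quadratic $f$ of degree $0$ in this grading. In the free algebra, $[x,f]$ is a combination of the $x_ir_i$ and $r_ix_i$ that contains no cubes. Using $\sum[x_i,r_i]=0$, we get
$$[x,f]=\alpha[x,r_1]+\beta[y,r_2].$$
The word $yxz$ shows that $\beta=0$. Hence $f\in\mathbb Cx^2$ in $S$.

The relation $xr_3+qr_3x$ reads
$$x^2y-q^2yx^2=t(xz^2+qz^2x).$$
If $x^2$ is central, so is $z^2$, and we get $(1+q)\,x\big((1-q)xy-tz^2\big)=0$. Thus $q=-1$.

Conversely, for $q=-1$ the relation reads $[x^2,y]=-t[z^2,x]$. Cycling gives $(1+t^3)[x^2,y]=0$, and $t^3\neq-1$ by regularity. The relations are now invariant under all permutations, so all three squares are central.

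**Case II.** By (7) and rescaling, the relations are $r_1=\rho_1-tx^3$ and $r_2=\rho_2-ty^3$, with $t\neq0$. Every nonzero cubic relation contains a cube, so $Z(S)_1=Z(S)_2=0$.

Let $f$ be a central cubic. By the parity gradings and the symmetry $x\leftrightarrow y$, we may take $f$ odd in $x$ and even in $y$. Then $[x,f]$ is a combination of $xr_1,r_1x,yr_2,r_2y$ without fourth powers. So it is a multiple of $[x,r_1]=-[y,r_2]$, and $f\in\mathbb Cx^3$ in $S$.

The relation $[x,r_2]$ reads
$$[x^3,y]-(1+\kappa)\,x[x,y]x=t[x,y^3].$$
If $x^3$ is central, so is $y^3$. Then $\kappa=-1$, which means that $q$ has order three. Conversely, if $\kappa=-1$, this relation and its mirror image give $(1-t^2)[x^3,y]=0$. Here $t^2\neq1$ by regularity, so both cubes are central.

**Case III.** After rescaling $y$, the relations are $r_4=\rho_2-y^2$ and $r_5=\rho_1-tx^5$, where $t$ may be zero.

Let $f$ have degree five and commute with $x$ in $S$. In the free algebra, $[x,f]$ is a combination of
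$$x^2r_4,\quad xr_4x,\quad r_4x^2,\quad yr_4,\quad r_4y,\quad xr_5,\quad r_5x.$$
Modulo commutators, $x^2r_4$, $yr_4$ and $xr_5$ are linearly independent, as the cyclic words $y^3,x^4y,x^2y^2,xyxy$ show. Since $[y,r_4]=-[x,r_5]$, it follows that $[x,f]=[x,r]$ with $r$ in the ideal of relations. So $f\in\mathbb Cx^5$ in $S$. Multiplying by $x^{5-j}$, we conclude that $Z(S)_j\subset\mathbb Cx^j$ for $j\le5$.

The elements $x$ and $x^2$ are not central, because the only relation of degree at most four contains $y^2$. If $\kappa=0$, that is, if $q$ has order four, then $x^4=(y-x^2)^2$ is central. Then $x^3$ and $x^5$ are not, since otherwise $x$ would be.

Now let $\kappa\neq0$. Put $u=(x^2-y)/\kappa$, $B=(1-\kappa)/\kappa^2$ and $C=(t+3\kappa-4)/\kappa^3$. The relations $r_4$ and $r_5+xr_4+r_4x$ become
$$u^2=xux+Bx^4,\qquad uxu+B(x^3u+x^2ux+xux^2+ux^3)+Cx^5=0.\tag{10}$$
Note that $B=1$ exactly when $q$ has order five.

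Suppose $B\neq1$. By (10), $S_7$ is spanned by the seven words containing at most one $u$, together with $xux^2u$, $ux^2ux$ and $ux^3u$. Multiply the second relation by $u$ on the left or on the right, and reduce. The two resulting relations have coefficients $(1,B,B)$ and $(B,1,B)$ on the last three words, and these vectors are independent. Since $\dim S_7=8$, there are no other relations, so the first seven words are independent. Thus $x^{5-j}[x^j,u]\neq0$ for $1\le j\le5$.

Suppose $B=1$. Taking the commutator of the second relation with $u$ and reducing by (10) gives $(2-C)[x^5,u]=0$. If $C=2$, then $(ux+xu+x^3)(u+x^2)=0$, contrary to regularity. So $x^5$ is central. No lower positive power is central, since $x$ is not. ∎

**The centre when $A$ is not PI.** For these weights, $A$ has a nonscalar central element $\Omega$ of degree at most $d$ [EG, Theorem 3.3.2(ii)]. The generic case of that result suffices: the filtered pieces of $A$ have constant dimension on the regular locus, so the existence of $\Omega$ is a closed condition there.

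By Lemma 4, $Z(S)_j=0$ for $0<j\le d/2$. So the leading form of $\Omega$ is not a proper power, and Lemma 3 gives (a).

**The PI criterion.** Assume that $S$ is PI, as is necessary. By Lemma 4, the obstructions vanish automatically except in four situations. In three of them the only possible obstruction is $\phi_1$, and $\Phi_{d-1}$ is central in $S$. The condition is then $\Phi_{d-1}=0$:

- in case I with $q$ of order two, $a_2=b_2=c_2=0$;
- in case II with $q$ of order three, $a_3=b_3=0$;
- in case III with $q$ of order five, $a_5=0$.

In case III with $q$ of order four, only $\phi_2$ can be nonzero. Here $\Phi_5=-a_5x^5/5$ and $\Phi_4=-a_4x^4/4-b_2y^2/2$. Let $X=\mathbf x+\hbar\xi$ be a 2-solution. Modulo $\hbar^2$ it satisfies the second and third relations of $S$, so by (7)
$$X_1^4\equiv(\lambda b_3X_2-X_1^2)^2.$$
Hence $X_1^4\equiv x^4+\hbar\eta$ commutes with all $X_i$ modulo $\hbar^2$, where $\eta=\sum_{i=0}^3x^i\xi_1x^{3-i}$. As $x^4$ is central, so is $\eta$. Since $\operatorname{tr}x\in Z(S)_1=0$,
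$$4\operatorname{tr}\xi_1=\operatorname{tr}(\eta x^{-3})=\eta x^{-4}\operatorname{tr}x=0.$$
So the second term of (6) vanishes.

Multiplying $y^2x+xy^2=\lambda a_6x^5$ by $x^{-1}$ and taking traces gives $2\operatorname{tr}y^2=\lambda a_6\operatorname{tr}x^4$. Therefore
$$\phi_2=-\tfrac14\,(a_4+\lambda a_6b_2)\operatorname{tr}x^4,$$
which vanishes exactly when $qa_4=a_6b_2c_2$. This proves the affine criterion.

For the finite types $(m,3,2)$ we have $a_6=0$. We have shown that $A$ is PI exactly when $q$ has finite order $n\ge4$, with $a_n=0$ if $n\in\{4,5\}$. This is the stated criterion, because $\hat c_2=c_2\neq0$, $\hat b_3=b_3\neq0$, $\hat a_4=a_4$ and $\hat a_5=a_5$. Theorem A is proved. ∎

## 7. Proof of Theorem C

By the classification in [IS], the theorem holds when $P,Q,R$ have no lower-order terms. So we may assume that the quadratic part satisfies (i) or (ii).

**The $q_i$ are equal.** The quadratic part is regular. This follows from [ATV1, ATV2] if $\theta\neq0$, and from its being of finite type if $\theta=0$. Lemma 1 gives flatness for all lower-order terms.

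**The quadratic part satisfies (i), and the $q_i$ are not all equal.** At most one of $a_3,b_3,c_3$ is nonzero. So there are weights for which $P,Q,R$ are lower-order terms in (2). After a cyclic permutation, $q_2\neq0$.

Take $xy,yz,xz$ as leading words. The only overlap is $xyz$, and it yields the relation
$$(q_2-q_3)\,xP(x)+(q_3-q_1)\,yQ(y)+(q_1-q_2)\,zR(z)=0.$$
By the diamond lemma, the words $z^iy^jx^k$ form a basis of the quadratic part. They form a basis of (2) exactly when this relation is trivial, which is condition (i).

**The quadratic part satisfies (ii).** Write $x_i$ for the generators and $r_i$ for the quadratic relations, with indices modulo three. The Hilbert series shows that there is a unique cubic syzygy up to scale. It is homogeneous for the $\mathbb Z/3$-grading, so it has the form
$$\sum_i\alpha_ix_{i+\epsilon}r_i=\sum_i\beta_ir_ix_{i+\epsilon},\qquad\epsilon\in\{0,\pm1\}.$$
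If $\epsilon=0$, comparing coefficients forces $q_1=q_2=q_3$. So $\epsilon=\pm1$.

The word $x_{i+\epsilon}x_{i-\epsilon}x_{i+\epsilon}$ gives $\beta_i=-q_i^{\epsilon}\alpha_i$. The word $x_{i-\epsilon}x_{i+\epsilon}^2$ shows that $\alpha_i=0$ implies $\alpha_{i+\epsilon}=0$. Hence all $\alpha_i$ are nonzero. Also $\alpha_i\neq\beta_i$, since no $q_i$ equals $-1$.

Let $u_ix_i+v_i$ be the lower-order part of the $i$-th polynomial. The syzygy gives the following relation in (2):
$$\sum_i\Big(u_i(\alpha_ix_{i+\epsilon}x_i-\beta_ix_ix_{i+\epsilon})+v_i(\alpha_i-\beta_i)x_{i+\epsilon}\Big)=0.$$
If (2) is flat, this is a linear combination of the defining relations. It contains no squares and $\theta\neq0$, so it is trivial. Therefore all $u_i$ and $v_i$ vanish. ∎
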